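\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Exact mixing threshold and rotation frequency of a two-component
Bose-Einstein condensate on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lowest state of a two-component condensate on a ring is studied at
fixed populations $n_1>n_2$ and fixed angular momentum $L$ per atom.
For constant total density and $L=kn_2\le 1/2$, we determine in closed
form the interaction at which the uniform state with circulations $(0,k)$
becomes the global energy minimum.
The transition is continuous for $4kn_1n_2\le1$ and of first order
otherwise.
We also obtain the exact density profile and rotation frequency at the
transition, and exact lowest states that rotate against their angular
momentum.
Both kinds of transition are shown to persist in the full
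Gross-Pitaevskii theory at strong repulsion.
\end{abstract}

\maketitle

\section{Introduction}

In a two-component Bose-Einstein condensate (BEC) on a ring, the way in
which angular momentum is carried depends on the miscibility.
Separated components can rotate rigidly, whereas uniformly mixed
components must have integer circulations.
Shimodaira, Kishimoto, and Saito~\cite{SKS} followed the passage between
these regimes numerically.
They found that the density pattern accelerates or reverses as the
intercomponent repulsion is lowered, and can finally dissolve into a
uniform state.
Assuming a constant total density and a narrow Gaussian profile, they
expressed the rotation frequency through the peak density.
The peak density and the transition point were taken from the numerics.

The lowest state at fixed angular momentum is called the yrast state.
For equal coupling constants, it has been studied with exact and elliptic
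solutions~\cite{Smy,WZ}.
For unequal couplings, Wu {\it et al.}~\cite{Wu} derived a perturbative
condition for a uniform state to be the yrast state, which presupposes a
continuous transition.
Tang {\it et al.}~\cite{Tang} recently showed numerically that this
condition can fail on the miscible side, where two branches of solutions
cross.
To our knowledge, neither the position of the crossing nor the condition
for its occurrence has been found analytically.

In the present paper, we determine both for a BEC with constant total
density, the regime of the analytic part of Ref.~\cite{SKS}.
No ansatz is made for the profile, and all circulations are allowed.
On the miscible side this regime is described by the easy-plane
Landau-Lifshitz equation~\cite{Qu,Congy}, whose periodic solutions are
known~\cite{Congy,Ivanov}.
The profiles found below belong to the trigonometric waves of those works.
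Our contribution is a sharp inequality that proves them to be global
minima and locates the transition.

Section~\ref{s:form} sets up the problem, and Sec.~\ref{s:res} states the
results for constant total density.
Section~\ref{s:bound} proves the inequality, Sec.~\ref{s:wave} finds the
states that saturate it, and Sec.~\ref{s:crit} derives the threshold.
Section~\ref{s:full} treats the full Gross-Pitaevskii (GP) energy, and
Sec.~\ref{s:conc} concludes.

\section{Ring with constant total density}

\subsection{Formulation of the problem}
\label{s:form}

We set $\hbar$, the common atomic mass, and the ring radius to unity, and
write $\av{f}=\int_0^{2\pi}f\,d\theta/(2\pi)$.
A state $\psi=(\psi_1,\psi_2)$ is $2\pi$-periodic and has a
square-integrable derivative, i.e., $\psi\in H^1$.
Its densities $\rho_j=|\psi_j|^2$ and currents
$J_j={\rm Im}\,\psi_j^*\psi_j'$ are constrained by
\begin{equation}
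\av{\rho_j}=n_j,\qquad \av{J_1+J_2}=L,
\end{equation}
where $n_1+n_2=1$ and $0<n_2<n_1$.
We put $\sigma=n_1n_2$ and $\Delta=n_1-n_2$, so that $\Delta^2=1-4\sigma$.
Up to a constant, twice the GP energy per atom is
\begin{equation} \label{E}
E=\av{|\psi'|^2}+\sum_{ij}G_{ij}\av{\delta\rho_i\delta\rho_j}
 =\av{|\psi'|^2}+G\av{r^2}+2h\av{rs}+\lambda V .
\end{equation}
Here $\delta\rho_j=\rho_j-n_j$, $r=\rho_1+\rho_2-1$,
$s=n_1\rho_2-n_2\rho_1$, $V=\av{s^2}$, and
\begin{equation}
G=\sum_{ij}G_{ij}n_in_j,\quad
h=n_2(G_{22}-G_{12})-n_1(G_{11}-G_{12}),\quad
\lambda=G_{11}+G_{22}-2G_{12}.
\end{equation}
The couplings of Ref.~\cite{SKS} are $\tilde g_{ij}=2\pi G_{ij}$.
Lowering $\tilde g_{12}$ raises the miscibility parameter $\lambda$.

In this section we impose $r=0$, so that $s=\delta\rho_2=-\delta\rho_1$.
This is the limit $G\to\infty$, as shown in Sec.~\ref{s:full}.
Yrast states exist, since a minimizing sequence has a subsequence that
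converges uniformly and weakly in $H^1$, which preserves the constraints.
Uniqueness and convergence are always meant up to a rotation and a constant
phase in each component.
Comparing minimizers at two values of $\lambda$ shows that their $V$ does
not increase with $\lambda$.

A nonuniform yrast state is a stationary point of $E-2\Omega L$, where
$\Omega$ is the rotation frequency of the density pattern.
Variation of the phases gives
\begin{equation} \label{cont}
J_j-\Omega\rho_j={\rm const.}
\end{equation}
Thus $\Omega=\av{J_1\delta\rho_1}/\av{\delta\rho_1^2}$ is continuous in
$H^1$ near a nonuniform state.
The maps $\psi\to e^{i\theta}\psi$ and $\psi\to e^{i\theta}\psi^*$
preserve $E-L^2$~\cite{Bloch,SKS}, so it suffices to take $0\le L\le1/2$.
The second map, which we call the mirror map, sends $(L,\Omega)$ to
$(1-L,1-\Omega)$.

Let $k\ge1$ be an integer with $L=kn_2\le1/2$.
The plane wave
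\begin{equation}
P_k=(\sqrt{n_1},\sqrt{n_2}\,e^{ik\theta})
\end{equation}
has the energy $k^2n_2=L^2+k^2\sigma$.
It is the lowest state with uniform densities.
Indeed, such a state with circulations $(p,p+q)$ has $E\ge L^2+q^2\sigma$
and $p=(k-q)n_2$.
If $|q|\le k$, then $0\le p\le 2L$.
This leaves only $P_k$ and, for $L=1/2$, its mirror image.

Near $P_k$ the phases can be eliminated in the standard
way~\cite{Leggett,Tang}, whether or not $r=0$.
Let $\psi_j=\sqrt{\rho_j}e^{i\phi_j}$ have positive densities,
circulations $(p_1,p_2)=(0,k)$, and $L=kn_2$.
Define $H_j=\av{1/\rho_j}^{-1}$ and $D_j=n_j-H_j$.
For any real $\Omega$, the Schwarz inequality gives
$\av{\rho_j(\phi_j'-\Omega)^2}\ge H_j(p_j-\Omega)^2$, and therefore
\begin{equation} \label{F}
E-k^2n_2\ge F_\Omega\equiv\sum_j\left[
\left\langle\frac{\rho_j'^2}{4\rho_j}\right\rangle-(p_j-\Omega)^2D_j\right]
+\sum_{ij}G_{ij}\av{\delta\rho_i\delta\rho_j}.
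\end{equation}
Equality holds for $\phi_j'=\Omega+H_j(p_j-\Omega)/\rho_j$.
For nonuniform densities, these phases have the required angular momentum
precisely when
\begin{equation} \label{OmD}
\Omega=kD_2/(D_1+D_2).
\end{equation}
For uniformly small modulations,
$D_j=[1+o(1)]\av{\delta\rho_j^2}/n_j$.

\subsection{Lowest state with fixed angular momentum}
\label{s:res}

Our main result is the following.
{\it For $L=kn_2\le1/2$, the plane wave $P_k$ is an yrast state if and only
if $\lambda\ge\lambda_c$, where}
\begin{equation} \label{main}
\lambda_c=
\begin{cases}
\displaystyle \lambda_s\equiv k^2-\frac{1}{4n_1n_2} & (4kn_1n_2\le1),\\[3mm]
\displaystyle \frac{(k-1)^2}{(n_1-n_2)^2} & (4kn_1n_2>1).
\end{cases}
\end{equation}
For $\lambda>\lambda_c$ it is the only yrast state, apart from its mirror
image at $L=1/2$.
The value $\lambda_s$ is the perturbative threshold.
The second line exceeds it by $(4k\sigma-1)^2/(4\sigma\Delta^2)$.

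The two lines of Eq.~(\ref{main}) describe different transitions.
If $4k\sigma\le1$, the yrast states converge to $P_k$ as
$\lambda\uparrow\lambda_c$.
If $4k\sigma>1$, the state $P_k$ coexists at $\lambda=\lambda_c$ with an
yrast state of density
\begin{equation} \label{prof}
\rho_2(\theta)=n_2+\frac{1}{2\sqrt\lambda}
\left[\frac{1}{A-\sqrt{A^2-1}\cos\theta}-1\right],
\end{equation}
where $A=8k\sigma-1$.
For $L<1/2$ the yrast states converge to this state as
$\lambda\uparrow\lambda_c$.
Hence $4kn_1n_2=1$ is a tricritical point.
In both cases, for $L<1/2$, the rotation frequency tends to
\begin{equation} \label{Omc}
\Omega_c=kn_1-\frac{\max(4kn_1n_2-1,\,0)}{2(n_1-n_2)} .
\end{equation}

We also obtain exact yrast states when $L$ is not a multiple of $n_2$.
Let $L<1/2$ satisfy $mn_2<L<(m+1)n_2$ with an integer $m\ge1$, and put
\begin{equation} \label{BR}
B=\tfrac12-L+mn_2,\qquad
R=\sqrt{1-(\tfrac12-L)(m+\tfrac12-L)(B^{-2}-4)} .
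\end{equation}
{\it At $\lambda=m^2/(4B^2)$ the yrast state is unique.
It has the density (\ref{prof}) with
$A=(1+\Delta\sqrt\lambda)(1-4B^2)+2BR$, and}
\begin{equation} \label{gen}
E=(m+1)L+\tfrac12(\Delta\sqrt\lambda-m),\qquad
\Omega=m+1-L-\tfrac12R .
\end{equation}
Here $0<R<1$, so $\Omega>m$.
The mirror image therefore has positive angular momentum and negative
rotation frequency.
This proves that the counterrotation seen in Ref.~\cite{SKS} occurs in the
yrast state for all but finitely many angular momenta between $1/2$ and
$n_1$.

For example, Ref.~\cite{SKS} uses $n_2=0.1$ and
$\tilde g_{11}=\tilde g_{22}=1000$, for which
$\lambda=(1000-\tilde g_{12})/\pi$.
At $L=0.3$ we have $k=3$ and $4k\sigma=1.08$.
The transition is of first order and lies at $\lambda_c=25/4$, or
$\tilde g_{12}\simeq980.4$, in agreement with the reported value
$\simeq980$.
Just before the transition, $\rho_2$ still varies between $0.014$ and
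$0.250$, and $\Omega_c=2.65$.
At $L=0.7$ the limiting frequency is $-1.65$.
At $L=0.5$ we find $\lambda_c=25$, or $\tilde g_{12}\simeq921.5$.
With constant total density, a dark soliton such as that found at
$\tilde g_{12}=900$ in Ref.~\cite{SKS} is therefore not the lowest state.

\subsection{Lower bound on the energy}
\label{s:bound}

We first remove the total current $v=J_1+J_2$ by defining
$\chi=\psi\exp(-i\int_0^\theta v)$.
Then
\begin{equation} \label{hor}
|\chi|=1,\qquad \chi^\dagger\chi'=0,\qquad \av{|\chi_j|^2}=n_j,
\end{equation}
and $\chi(\theta+2\pi)=e^{-2\pi iL}\chi(\theta)$.
Since $|\psi'|^2=v^2+|\chi'|^2$ and $\av{v}=L$,
\begin{equation} \label{Echi}
E\ge L^2+\av{|\chi'|^2}+\lambda V,
\end{equation}
with equality if and only if $\psi=e^{iL\theta}\chi$.

Now let $\chi$ be any field obeying Eq.~(\ref{hor}).
Choose a real $B$ and constants $\gamma>\alpha>0$ with
$\alpha n_1+\gamma n_2=1$, and define
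\begin{equation} \label{wu}
t=\gamma-\alpha,\quad w=\alpha\rho_1+\gamma\rho_2=1+ts,\quad
u_1=e^{-i\alpha B\theta}\chi_1,\quad u_2=e^{-i\gamma B\theta}\chi_2 .
\end{equation}
We show that {\it if $u_1$ and $u_2$ change sign under
$\theta\to\theta+2\pi$, then}
\begin{equation} \label{key}
\av{|\chi'|^2}+\frac{t^2}{4}V\ \ge\
\frac{\alpha+\gamma-1}{4}-\alpha\gamma B^2 .
\end{equation}

Since $\chi'$ is orthogonal to $\chi$, it is proportional to
$(-\chi_2^*,\chi_1^*)$.
Hence $|\chi_1'|^2=\rho_2|\chi'|^2$ and $|\chi_2'|^2=\rho_1|\chi'|^2$.
In $\gamma|u_1'|^2+\alpha|u_2'|^2$, the terms linear in $B$ add up to
$-2\alpha\gamma B\,{\rm Im}\,\chi^\dagger\chi'=0$.
We thus have the pointwise identity
\begin{equation} \label{id}
\gamma|u_1'|^2+\alpha|u_2'|^2=w\left(|\chi'|^2+\alpha\gamma B^2\right).
\end{equation}

Because $w>0$ and $\av{w}=1$, the variable $y=\int_0^\theta w$ is a new
angle of period $2\pi$.
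An antiperiodic function of $y$ contains only half-integer wave numbers, so
$\int|\partial_yu_j|^2dy\ge\frac14\int|u_j|^2dy$.
(Related changes of variable and inequalities on a circle appear in
Refs.~\cite{BL,DELL}.)
In terms of $\theta$, this reads
\begin{equation} \label{wirt}
\av{|u_j'|^2/w}\ge\tfrac14\av{w\rho_j}.
\end{equation}
We divide Eq.~(\ref{id}) by $w$, average, and use Eq.~(\ref{wirt}).
With $\gamma\rho_1+\alpha\rho_2=\alpha+\gamma-w$, we obtain
\begin{equation}
\av{|\chi'|^2}+\alpha\gamma B^2\ge\tfrac14\av{w(\alpha+\gamma-w)}
=\tfrac14(\alpha+\gamma-1-t^2V),
\end{equation}
which is Eq.~(\ref{key}).

\subsection{Analysis for density profile and rotation frequency}
\label{s:wave}

Let $0<B<1/2$.
Equality holds in Eq.~(\ref{key}) if and only if
$u=ae^{-iy/2}+be^{iy/2}$ with constant two-component vectors $a$ and $b$.
The condition $|u|=1$ is equivalent to $a^\dagger b=0$ and
$|a|^2+|b|^2=1$.
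The total current of $\chi$ is $w[B+(|b|^2-|a|^2)/2]$, and it vanishes
when $|a|^2-|b|^2=2B$.
After a shift of $y$ and a constant phase change in each component,
\begin{equation} \label{ab}
a=\sqrt{\tfrac12+B}\,\left(\cos\tfrac\eta2,\ \sin\tfrac\eta2\right),\qquad
b=\sqrt{\tfrac12-B}\,\left(-\sin\tfrac\eta2,\ \cos\tfrac\eta2\right),
\end{equation}
with $0\le\eta\le\pi$.
Writing $x=\cos\eta$ and $w_0=(\alpha+\gamma)/2=1+t\Delta/2$, we find
\begin{equation}
w=A+C\cos y,\qquad A=w_0-tBx,\qquad
C=\tfrac t2\sqrt{(1-4B^2)(1-x^2)} .
\end{equation}
The length of the ring, $\int_0^{2\pi}dy/w$, is $2\pi$ if and only if
$A^2-C^2=1$.
This condition is the quadratic equation
\begin{equation} \label{quad}
f(x)\equiv A^2-C^2-1=\left(\tfrac12tx-2w_0B\right)^2-R^2=0,\qquad
R^2=1-\alpha\gamma(1-4B^2).
\end{equation}

Conversely, every root $x\in[-1,1]$ gives a field that obeys
Eq.~(\ref{hor}) and saturates Eq.~(\ref{key}).
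To see this, define $u(y)$ by Eq.~(\ref{ab}) and $\theta$ by
$d\theta=dy/w$.
Then $\av{w}=1$, which fixes the populations to be $n_j$ since $t\ne0$.
The construction also works for $\alpha=0$, because $A^2-C^2=1$ keeps $w$
positive.
Integration of $dy/d\theta=A+C\cos y$ gives $w=1/(A-C\cos\theta)$.
With $w=1+ts$ and $\lambda=t^2/4$, this is the profile (\ref{prof}).

Suppose now that, for an integer $m$,
\begin{equation} \label{flux}
\alpha B=\tfrac12-L,\qquad \gamma B=m+\tfrac12-L .
\end{equation}
Then $u$ is antiperiodic for every state with angular momentum $L$, and
$\psi=e^{iL\theta}\chi$ is periodic for the fields just constructed.
For the latter, ${\rm Im}\,u_1^*\partial_yu_1=-(x+2B)/4$, so
$J_1=\rho_1/2-w(x+2B)/4$.
Since $w=\gamma-t\rho_1$, Eq.~(\ref{cont}) gives
$\Omega=\frac12+t(x+2B)/4$.
For the smaller root, $tx/2=2w_0B-R$ with $R\ge0$, we obtain
\begin{equation} \label{OmA}
\Omega=m+1-L-\tfrac12R,\qquad A=w_0(1-4B^2)+2BR .
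\end{equation}

We can now prove Eq.~(\ref{gen}).
Take $B$ from Eq.~(\ref{BR}) and $\alpha,\gamma$ from Eq.~(\ref{flux}).
Then $\alpha n_1+\gamma n_2=1$, $t=m/B$, $\lambda=t^2/4$, and
$\Delta<2B<1$.
Equations~(\ref{Echi}) and (\ref{key}) bound the energy of every state
from below by the value in Eq.~(\ref{gen}).
Since $0<\alpha<w_0-tB<1<w_0+tB$, we have $f(1)<0<f(-1)$.
Thus $R^2>0$, and exactly one root, the smaller one, lies in $[-1,1]$.
The bound is therefore attained by exactly one state, and Eq.~(\ref{OmA})
gives its frequency and profile.

\subsection{Analysis for critical interaction}
\label{s:crit}

We return to $L=kn_2\le1/2$.
Given any state, we define for real $\kappa$ the twisted field
\begin{equation}
\chi^\kappa=\left(\chi_1,\ e^{i(\kappa-k)\theta}\chi_2\right)
\exp\left[-i(\kappa-k)\int_0^\theta\rho_2\right].
\end{equation}
It obeys Eq.~(\ref{hor}).
Under $\theta\to\theta+2\pi$, its components acquire the factors
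$e^{-2\pi i\kappa n_2}$ and $e^{2\pi i\kappa n_1}$.
The same statements hold for the complex conjugate of $\chi^{-\kappa}$.
Differentiation gives
\begin{equation}
|(\chi^\kappa)'|^2=|\chi'|^2+2(\kappa-k)\,{\rm Im}\,\chi_2^*\chi_2'
+(\kappa-k)^2\rho_1\rho_2 .
\end{equation}
Since $\av{\rho_1\rho_2}=\sigma-V$, the quantity
\begin{equation}
Z(\kappa)=\av{|(\chi^\kappa)'|^2}-\kappa^2(\sigma-V)
\end{equation}
is an affine function of $\kappa$.
Equation~(\ref{Echi}) becomes
\begin{equation} \label{EZ}
E-k^2n_2\ge Z(k)+(\lambda-k^2)V .
\end{equation}

For $1<\kappa<1/(2n_2)$, we apply Eq.~(\ref{key}) to $\chi^\kappa$ and
$(\chi^{-\kappa})^*$ with
\begin{equation} \label{par}
B=\frac\Delta2,\qquad \alpha=\frac{1-2\kappa n_2}{\Delta},\qquad
\gamma=\frac{2\kappa n_1-1}{\Delta}.
\end{equation}
These values satisfy $\alpha n_1+\gamma n_2=1$ and make $u$ antiperiodic.
They give $w_0=\kappa$, $t=2(\kappa-1)/\Delta$, and
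$4\alpha\gamma B^2=2\kappa-1-4\kappa^2\sigma$.
The right-hand side of Eq.~(\ref{key}) is then $\kappa^2\sigma$, so that
\begin{equation} \label{Z}
Z(\pm\kappa)\ge\left[\kappa^2-\frac{(\kappa-1)^2}{\Delta^2}\right]V .
\end{equation}
By continuity this also holds at $\kappa=1/(2n_2)$.
Moreover $R=|4\kappa\sigma-1|/\Delta$, and the roots of Eq.~(\ref{quad})
are
\begin{equation} \label{roots}
x=1,\qquad x=1-\frac{2(4\kappa\sigma-1)}{\kappa-1}.
\end{equation}
The root $x=1$ has $C=0$ and describes uniform densities.

Suppose first that $4k\sigma>1$, which implies $k>1$.
Equations~(\ref{EZ}) and (\ref{Z}) with $\kappa=k$ give
\begin{equation} \label{gap}
E-k^2n_2\ge(\lambda-\lambda_c)V .
\end{equation}
Hence $P_k$ is an yrast state for $\lambda\ge\lambda_c$, and every yrast
state is uniform for $\lambda>\lambda_c$.
The parameters (\ref{par}) obey Eq.~(\ref{flux}) with $m=k-1$, and the
second root in Eq.~(\ref{roots}) lies in $(-1,1)$.
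This root gives a state with $V>0$ for which Eq.~(\ref{gap}) is an
equality.
It lies below $P_k$ for all $\lambda<\lambda_c$, which proves the second
line of Eq.~(\ref{main}).
For this state, Eq.~(\ref{OmA}) gives $A=8k\sigma-1$ and the frequency
(\ref{Omc}).
If $L<1/2$, then $\alpha>0$, and by Sec.~\ref{s:wave} there is no third
yrast state at $\lambda_c$.

Suppose next that $4k\sigma\le1$.
The number $\kappa_*=1/(4\sigma)$ lies between $1$ and $1/(2n_2)$, and
Eq.~(\ref{Z}) reads $Z(\pm\kappa_*)\ge V/(4\sigma)$.
Since $Z$ is affine and $0<k\le\kappa_*$, it follows that
$Z(k)\ge V/(4\sigma)$.
This is Eq.~(\ref{gap}) with $\lambda_c=\lambda_s$.
Equality requires $Z(\kappa_*)=V/(4\sigma)$.
At $\kappa_*$ both roots (\ref{roots}) equal 1, so equality forces $V=0$,
and $P_k$ is the only yrast state even at $\lambda_c$.
For $\lambda<\lambda_s$, take $s=\epsilon\cos\theta$ with the optimal phases
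of Eqs.~(\ref{F}) and (\ref{OmD}).
Then $E-k^2n_2=(\lambda-\lambda_s)\epsilon^2/2+O(\epsilon^4)$, which is
negative for small $\epsilon$.
This completes the proof of Eq.~(\ref{main}).

Finally, let $\lambda\uparrow\lambda_c$.
The yrast states are bounded in $H^1$, and every weak limit is an yrast
state at $\lambda_c$.
The kinetic energies converge, so the convergence is strong.
If $4k\sigma>1$, the monotonicity of $V$ excludes $P_k$ as a limit, and for
$L<1/2$ the limit is the state (\ref{prof}).
If $4k\sigma\le1$, the limit is $P_k$.
Equation~(\ref{cont}) then implies Eq.~(\ref{OmD}), and $D_j\sim V/n_j$
gives $\Omega\to kn_1$.
This proves Eq.~(\ref{Omc}).

\section{Ring with finite compressibility}
\label{s:full}

We now allow $r\ne0$ in Eq.~(\ref{E}), keeping $L=kn_2\le1/2$.
Since $E$ is nondecreasing in $\lambda$ and $E[P_k]$ is constant, $P_k$ is
an yrast state on a half-line $\lambda\ge\lambda_c(G,h)$.
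States with $r=0$ remain admissible, so $\lambda_c(G,h)\ge\lambda_c$ for
all $G$ and $h$.
For large $G$ we define
\begin{equation} \label{spin}
\lambda_s(G,h)=\lambda_s+\min_{0\le\Omega\le k}\left[
\frac{(\Omega-kn_1)^2}{\sigma}
+\frac{(h+2k\Omega-k^2)^2}{K(\Omega)}\right],
\end{equation}
where $K(\Omega)=G+\frac14-n_1\Omega^2-n_2(k-\Omega)^2$.
This is a form of the perturbative condition of Ref.~\cite{Wu}.

We prove the following for fixed $k$ and $n_2$, uniformly for bounded $h$.
{\it As $G\to\infty$, $\lambda_c(G,h)\to\lambda_c$.
For all sufficiently large $G$,}
\begin{subequations}
\begin{align}
\lambda_c(G,h)&=\lambda_s(G,h) && (4kn_1n_2<1), \label{fa}\\
\lambda_c(G,h)&=\frac{(k-1)^2}{(n_1-n_2)^2}+O(G^{-1})>\lambda_s(G,h)
&& (4kn_1n_2>1). \label{fb}
\end{align}
\end{subequations}
{\it In the second case, the yrast states with $\lambda<\lambda_c(G,h)$
have $V\ge c$, where $c>0$ is independent of $G$.}

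\subsection{Small modulations}

Let $\Omega_s$ be the minimizer in Eq.~(\ref{spin}).
It tends to $kn_1$ as $G\to\infty$.
Completing the square, we write the quadratic part of $F_{\Omega_s}$ as
\begin{equation} \label{Q}
Q=K\av{(r-r_0s)^2}+[\lambda-\lambda_s(G,h)]V
+\sum_j\frac{\av{\delta\rho_j'^2-\delta\rho_j^2}}{4n_j},
\end{equation}
with $K=K(\Omega_s)$ and $r_0=-(h+2k\Omega_s-k^2)/K$.
The last sum is nonnegative and controls the $H^1$ norm $\|\cdot\|$ of all
harmonics above the first.

At $\lambda=\lambda_s(G,h)$, the zero mode of $Q$ is
$\delta\rho_j=\epsilon e_j\cos\theta$, where
$e=(n_1r_0-1,\,n_2r_0+1)$ tends to $(-1,1)$.
Stationarity of Eq.~(\ref{spin}) in $\Omega$ gives
$\sum_j(p_j-\Omega_s)e_j^2/n_j=0$.
For this mode, the frequency (\ref{OmD}) is thus
$\Omega_s+O(\epsilon^2)$, and
$E-k^2n_2=[\lambda-\lambda_s(G,h)]\epsilon^2/2+O(\epsilon^4)$.
Consequently $\lambda_c(G,h)\ge\lambda_s(G,h)$.

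We also need the fourth order at $\lambda=\lambda_s(G,h)$.
For $\delta\rho_j=\epsilon e_j\cos\theta+\epsilon^2d_j\cos2\theta$,
expansion up to $O(\epsilon^5)$ gives
\begin{equation}
D_j=\frac{\epsilon^2e_j^2}{2n_j}+\epsilon^4\left(\frac{d_j^2}{2n_j}
-\frac{3d_je_j^2}{4n_j^2}+\frac{e_j^4}{8n_j^3}\right),\qquad
\left\langle\frac{\rho_j'^2}{4\rho_j}\right\rangle
=\frac{D_j}{4}+\frac{3\epsilon^4d_j^2}{8n_j}.
\end{equation}
Hence $F_{\Omega_s}=\epsilon^4T(d)+O(\epsilon^5)$, where
\begin{equation} \label{T}
T(d)=\frac K2\left[d_1+d_2-r_0(n_1d_2-n_2d_1)\right]^2
+\sum_j\left(\frac{3d_j^2}{8n_j}-\frac{3z_jd_je_j^2}{4n_j^2}
+\frac{z_je_j^4}{8n_j^3}\right)
\end{equation}
and $z_j=\frac14-(p_j-\Omega_s)^2$.
For $G\to\infty$ and $d=(-\beta,\beta)$, the sum in Eq.~(\ref{T}) becomes
\begin{equation} \label{Tinf}
\frac{3}{8\sigma}\left(\beta-\frac{\Delta}{4\sigma}\right)^2
+\frac{1-16k^2\sigma^2}{128\sigma^3}.
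\end{equation}
Its minimum changes sign at $4k\sigma=1$, which independently confirms the
tricritical point.

Consider a sequence with $G\to\infty$ and bounded $h$ and $\lambda$.
We claim that states with $E<k^2n_2$ cannot converge to $P_k$ in $H^1$ in
either of two cases:
(i) $\liminf\lambda>\lambda_s$;
(ii) $4k\sigma<1$ and $\lambda=\lambda_s(G,h)$.
Such states would eventually have positive densities, circulations $(0,k)$,
and $F_{\Omega_s}<0$.
The couplings enter $F_\Omega$ only at quadratic order, so all remainders
below are uniform in $G$.

In case (i), $Q\ge c\|\delta\rho\|^2$ and the remainder is
$O(\|\delta\rho\|^3)$, which is a contradiction.

In case (ii), rotate the state so that the first harmonic of $s$ is
$\epsilon\cos\theta$, and write $\delta\rho=\epsilon e\cos\theta+\zeta$.
By Eq.~(\ref{Q}), $Q(\delta\rho)=Q(\zeta)\ge c\|\zeta\|^2$.
The cubic terms vanish for $\zeta=0$, so
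\begin{equation}
F_{\Omega_s}=Q(\zeta)+O(\epsilon^2\|\zeta\|+\epsilon^4)+o(\|\zeta\|^2).
\end{equation}
Negativity requires $\epsilon\ne0$ and $\|\zeta\|=O(\epsilon^2)$.
At order $\epsilon^4$, only the part $\epsilon^2d\cos2\theta$ of $\zeta$
couples to the zero mode, and the rest of $\zeta$ adds a nonnegative amount
to $Q$.
Thus $T(d)\le O(|\epsilon|)$ with bounded $d$.
Since $K\to\infty$, this forces $d_1+d_2\to0$.
It then contradicts the positivity of Eq.~(\ref{Tinf}), and the claim
follows.

\subsection{Global minimum}

Consider yrast states along a sequence with $G\to\infty$, bounded $h$, and
$\lambda\to\lambda_\infty\ge\lambda_c$.
They have $E\le k^2n_2$, and $|s|\le1+r$ implies $V\le1+\av{r^2}$.
They are therefore bounded in $H^1$, with $\av{r^2}=O(G^{-1})$.
A subsequence converges uniformly and weakly in $H^1$ to an admissible
state with $r=0$ and energy at most $k^2n_2$.
By Eq.~(\ref{main}), this limit is an yrast state at $\lambda_\infty$ and
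its energy equals $k^2n_2$.
The kinetic energies thus converge, and the convergence is strong.

Suppose that $\lambda_c(G,h)>\lambda_c+\delta$ along a sequence, with
$\delta>0$.
The yrast states at $\lambda=\lambda_c+\delta$ then have $E<k^2n_2$.
They converge to $P_k$, after the mirror map if necessary, contrary to
case (i).
Hence $\lambda_c(G,h)\to\lambda_c$.
If $4k\sigma<1$, the same argument applies at $\lambda=\lambda_s(G,h)$,
using case (ii) and the uniqueness of $P_k$ at $\lambda_c$.
This proves Eq.~(\ref{fa}).

Let $4k\sigma>1$, so that $\lambda_c>\lambda_s$.
By case (i), yrast states with $\lambda<\lambda_c(G,h)$ and
$\lambda\to\lambda_c$ cannot have a uniform limit.
Together with the monotonicity of $V$, this gives $V\ge c>0$ for all
$\lambda<\lambda_c(G,h)$.

To obtain the error in Eq.~(\ref{fb}), take an yrast state $\psi$ at
$\lambda=\lambda_c(G,h)-G^{-1}$, and put $\xi=\av{r^2}^{1/2}$.
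Recall that $r\to0$ uniformly.
We regard $\hat\psi=\psi/\sqrt{1+r}$ as a function of a new angle
$\hat\theta$ with $d\hat\theta\propto d\theta/(1+r)$.
Since $|\psi'|^2\ge(1+r)|\hat\psi'|^2$, the kinetic energy of $\hat\psi$
exceeds that of $\psi$ by at most $O(\xi)$.
The populations, $L$, and $V$ change by $O(\xi)$.

We restore the constraints in two steps.
First we multiply the second component by $e^{\epsilon_1}$ and normalize
pointwise.
This changes its population at the rate $2\av{\rho_1\rho_2}$, which is
bounded below because the states are bounded in $H^1$ and $0<n_2<1$.
Then we multiply the second component by
$\exp(i\epsilon_2\int\delta\rho_2)$, which changes $L$ by $\epsilon_2V$.
Both $\epsilon_1$ and $\epsilon_2$ are $O(\xi)$.
The resulting state $\check\psi$ is admissible, has $r=0$, and has
$\check V\ge c/2$.
Equation~(\ref{gap}) now gives, with a constant $c_1$,
\begin{equation}
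(\lambda-\lambda_c)\check V\le E[\check\psi]-k^2n_2
\le c_1\xi-G\xi^2\le\frac{c_1^2}{4G},
\end{equation}
which proves Eq.~(\ref{fb}).

These arguments do not specify how large $G$ must be.
The first-order character can, however, be checked directly at given
couplings.
For the densities used in Eq.~(\ref{T}), the optimal phases give
$E-k^2n_2=F_{\Omega_s}+O(\epsilon^6)$.
Minimizing $T$ over $d\propto e$ gives $(S_4-3S_3^2/S_2)/8$, where
\begin{equation}
S_2=\sum_j\frac{e_j^2}{n_j},\qquad S_3=\sum_j\frac{z_je_j^3}{n_j^2},\qquad
S_4=\sum_j\frac{z_je_j^4}{n_j^3}.
\end{equation}
For the parameters of Ref.~\cite{SKS} with $L=0.3$, the condition
$\lambda=\lambda_s(G,h)$ gives $\tilde g_{12}\simeq980.0$ and
$\Omega_s\simeq2.684$.
Rescaling $e$ to $(-1.030,1)$, we have $S_2\simeq11.2$, $S_3\simeq24.4$,
and $S_4\simeq139$, so the minimum is negative.
Thus $P_3$ becomes a local minimum before it becomes the yrast state, and
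the transition is of first order also at
$\tilde g_{11}=\tilde g_{22}=1000$.

\section{Conclusions}
\label{s:conc}

We have determined when a rotating two-component BEC on a ring becomes
uniform as its miscibility is increased.
For constant total density and $L=kn_2\le1/2$, the threshold is given
exactly by Eq.~(\ref{main}).
The perturbative threshold is correct if and only if $4kn_1n_2\le1$.
Beyond this point, the uniform state takes over by crossing the wave
(\ref{prof}).
The limiting rotation frequency is given by Eq.~(\ref{Omc}), and
Eq.~(\ref{gen}) with its mirror image gives exact counterrotating yrast
states.
In the full GP theory at large $G$, the continuous threshold is obtained
exactly and the first-order threshold up to $O(G^{-1})$.

These results concern global minima, and a slow ramp may follow a
metastable branch past a first-order transition.
The first-order threshold at small $G$ remains open, as does the case
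$kn_2>1/2$, in which a different plane wave can lie below $P_k$ at every
coupling~\cite{Wu,Tang}.

\end{document}
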